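\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Diff}{{\rm Diff}\,(\C^n,0)}
\newcommand{\diff}[1]{{\rm Diff}_{#1}(\C^n,0)}
\newcommand{\difftwo}{{\rm Diff}_1(\C^2,0)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{{\rm id}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[Discrete orbits and finite jets]{Discrete orbits and finitely determined subgroups of $\Diff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subgroups of $\Diff$ with locally discrete orbits are known to be virtually solvable. We prove that they embed in a group of
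finite jets. They are therefore linear and virtually nilpotent-by-abelian, and they are nilpotent if they are tangent to the
identity. In the latter case the optimal bound for the nilpotency class in dimension~$2$ is~$2$. We also determine exactly
which finitely generated groups occur, when the linear parts have algebraic eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Mattei and Moussu on holomorphic first integrals \cite{MM} rests on a fact about holonomy: a finitely generated
subgroup of ${\rm Diff}\,(\C,0)$ with finite orbits is finite. In particular, its elements are determined by their derivatives
at the origin. In higher dimensions finiteness fails, as the map $(x,y)\mapsto(x,y+x^2)$ shows. We shall see that the second
conclusion survives in every dimension, once the derivative is replaced by a finite jet, and that it only requires the orbits
to be locally discrete.

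The algebraic consequences of having locally discrete orbits were first studied, beyond dimension~$1$, by Rebelo and Reis.
Their main theorem \cite[Theorem~C]{RR1}, in the form given in \cite{RR2}, asserts that a finitely generated subgroup of
${\rm Diff}\,(\C^2,0)$ with this property is virtually solvable. (The word ``virtually'' is needed because of the finite
non-solvable subgroups of ${\rm GL}\,(2,\C)$.) Rib\'on \cite{Ri1} extended the theorem to all dimensions. For groups with finite
orbits, he has recently found an invariant analytic set of positive dimension on which every element has finite order
\cite{Ri3}. To our knowledge, virtual solvability has remained the best general statement about the structure of the group itself.

Solvable groups of germs can, however, be large. Those with unipotent linear parts reach derived length $2n-1$, see \cite{MR}.
Already the maps $(x/(1+x),y)$ and $(x,y+x^2)$ generate a metabelian group which is not nilpotent, and which contains non-trivial
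elements having arbitrarily high contact with the identity. Our main result excludes this behavior. Definitions are given in Section~2.

\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl Let $G$ be a subgroup of $\Diff$ with locally discrete orbits. Then there is an integer $k$ such
that the elements of $G$ are determined by their $k$-jets at the origin. The group $G$ is linear, and it has a finite index
subgroup whose derived group is nilpotent. If the linear parts of its elements are unipotent, then $G$ itself is nilpotent.}

\vspace{0.2cm}

\noindent {\bf Remark}. The first assertion says that $G$ has the finite determination property studied in \cite{Ri2}. Finite
generation is not assumed. The integer $k$ cannot be bounded in terms of $n$, as the cyclic groups generated by $x+x^k$ show.
Nilpotent subgroups of $\Diff$ have derived length at most $n$ by \cite{MR}. Hence $G$ has a finite index subgroup of derived
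length at most $n+1$, and $G$ has derived length at most $n$ in the unipotent case. The bounds that follow from \cite{Ri1} and
\cite{MR} are $2n$ and $2n-1$.

\vspace{0.2cm}

Theorem~A is strong enough to give necessary and sufficient conditions. Let $\diff{1}$ denote the group of germs tangent to the identity.

\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item $\Gamma$ is isomorphic to a subgroup of $\diff{1}$ with locally discrete orbits, for some $n$, if and only if it is
nilpotent and torsion-free. The same holds with ``finite orbits'' in place of ``locally discrete orbits''.
\item $\Gamma$ is isomorphic, for some $n$, to a subgroup of $\Diff$ with locally discrete orbits whose linear parts have
algebraic eigenvalues if and only if it is virtually solvable and embeds in some ${\rm GL}\,(d,\Q)$.
\end{enumerate}}

\vspace{0.2cm}

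The central case in \cite{RR1} is that of subgroups of $\difftwo$, which are shown there to be solvable when their orbits are
locally discrete. Although $\difftwo$ contains nilpotent groups of every class \cite{MR}, we obtain the following optimal statement.

\vspace{0.2cm}

\noindent {\bf Theorem~C}. {\sl A subgroup of $\difftwo$ with locally discrete orbits is nilpotent of class at most~$2$.
Class~$2$ is attained by a group with finite orbits.}

\vspace{0.2cm}

The proofs produce many recurrent points.

\vspace{0.2cm}

\noindent {\bf Complement to Theorems~A and~C}. {\sl Let $G$ be either a subgroup of $\Diff$ on which no jet map is one-to-one, or
a subgroup of $\difftwo$ which is not nilpotent of class at most~$2$. Then $G$ has a finite subset whose recurrent points, on any
small neighborhood of the origin, form a set of Lebesgue density~$1$ at the origin.}

\vspace{0.2cm}

Let us compare the method with earlier ones. For groups tangent to the identity, the papers \cite{RR1}, \cite{RR2}, \cite{Ri1} follow
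Ghys \cite{Gh} and obtain recurrence from iterated commutators that converge to the identity. In a solvable group these commutators are
eventually trivial. We work instead with $2r+1$ commuting germs whose infinitesimal generators span a formal foliation of
dimension~$r$. If the generators converged, the germs would act on each leaf as $2r+1$ translations of $\C^r$, which are too many to
form a lattice. The difficulty is that the generators may diverge, and an exponentially small drift across the approximate leaves
might destroy recurrence. We express the absence of drift as an elliptic system on a torus, and we reduce this system to a holomorphic
obstruction in the manner of Kuranishi \cite{Ku}. Elements having high contact with the identity force the obstruction to be so flat on a
sector that it vanishes.

One natural question is left open. We do not know whether the assumption on the eigenvalues can be removed from the second part of
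Theorem~B. Our argument needs ellipticity, so it does not cover, for instance, a group of real times of a single divergent formal flow.

Section~2 contains the definitions and two Gevrey estimates. Section~3 gives the examples needed for Theorems~B and~C. Section~4 is the
technical core, and its only output is Proposition~\ref{recurrence}. The theorems are deduced from this proposition in Section~5.

\section{Pseudogroups and infinitesimal generators}

Let $S\subset\Diff$ be finite, and let $V$ be an open neighborhood of the origin on which the elements of $S$ and their inverses are
defined and one-to-one. A {\it chain}\, is a finite sequence of points of $V$, each obtained from the previous one by an element of
$S\cup S^{-1}$. The {\it orbit}\, of $p\in V$ is the set of endpoints of chains starting at $p$. The point $p$ is {\it recurrent}\, if it is not
isolated in its orbit. Recurrent points form a $G_\delta$ set.

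\begin{defi}
A group $G\subset\Diff$ has locally discrete orbits (resp.\ finite orbits) if, for every finite $S\subset G$, there is a neighborhood $V$
as above with no recurrent point (resp.\ with all orbits finite).
\end{defi}

If $G$ is finitely generated, it is enough to test one generating set, and we recover the notion used in \cite{RR1} and \cite{Ri1}.
We shall use the following consequences of \cite[Theorems~1 and~2]{Ri1}.

\begin{theorem}[Rib\'on]\label{ribon}
{\rm (1)} A non-solvable subgroup of $\diff{1}$ has a finite subset such that, for every $V$, almost every point of some neighborhood of
the origin is recurrent.

{\rm (2)} A finitely generated subgroup of $\Diff$ with locally discrete orbits is virtually solvable.
\end{theorem}

Write $w=(w_1,\ldots,w_n)$ for the coordinates and $K$ for the field of fractions of $\C[[w]]$. Formal vector fields are viewed as columns
in $K^n$. The {\it leading form}\, of a non-zero series is its first non-zero homogeneous component, and $\ord$ denotes the degree of this form.
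Let $\diff{m}$ be the group of germs $f$ with $\ord(f-\id)\geq m+1$. Each $f\in\diff{1}$ is the time-one map of a unique formal vector field
$\log f$ of order at least~$2$, its {\it infinitesimal generator}. One has $\ord\log f=\ord(f-\id)$, and two such germs commute if and only
if their generators do; see \cite{RR1}, \cite{MR}.

In what follows $c$ and $C$ are positive constants which may change from line to line. They never depend on the point, on the degree $k$,
or on the truncation order $M$. A formal vector field $X$ is {\it $1/m$-Gevrey}\, if its component of degree $k$ is bounded by $C^kk^{k/m}$ on
the unit ball. Let $X^M$ be the Taylor polynomial of degree $M$ of $X$. Comparison with a geometric series shows that, if $X$ is $1/m$-Gevrey,
\begin{equation}\label{truncation}
|X^M(w)-X^L(w)|\leq C_L|w|^{L+1}\quad\text{for } M\geq L \text{ and } |w|\leq\rho_M:=cM^{-1/m}.
\end{equation}
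We shall decrease the constant in the definition of $\rho_M$ whenever needed.

The first lemma is due to Brochero Mart\'{\i}nez and L\'opez-Hernanz \cite{BL}.

\begin{lemma}\label{gevrey}
If $g\in\diff{m}$, then $\log g$ is $1/m$-Gevrey.
\end{lemma}

\begin{proof}
We have $\log g=\sum_{l\geq1}(-1)^{l-1}\Theta^l(\id)/l$, where $\Theta\varphi=\varphi\circ g-\varphi$. Only the terms with $l\leq k$ contribute
to degree $k$. If $|w|\leq ck^{-1/m}$, the points $g^j(w)$ with $0\leq j\leq k$ have norm at most $2|w|$, so $|\Theta^l(\id)(w)|\leq2^{l+1}|w|$
for $l\leq k$. The Cauchy estimates finish the proof.
\end{proof}

The second lemma passes such an estimate on to germs having low contact with the identity.

\begin{lemma}\label{transfer}
Let $Y_1,\ldots,Y_r$ be commuting $1/m$-Gevrey vector fields of order at least~$2$, linearly independent over $K$. Let $f\in\diff{1}$, and
suppose that $X=\log f$ commutes with the $Y_i$ and lies in their $K$-span. Then $X$ is $1/m$-Gevrey.
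\end{lemma}

\begin{proof}
Let $Y$ be the matrix with columns $Y_i$, and let a prime denote the first $r$ rows of a matrix or vector. Permute the coordinates so that
$\det Y'$ has the least order, say $d$, among the $r\times r$ minors of $Y$. Up to sign, the entries of $Z=Y(Y')^{-1}$ are quotients of minors
by $\det Y'$. The columns $Z_i$ commute, because their brackets lie in the span of the $Y_i$ and have their first $r$ components equal to zero.

Choose concentric balls $B\Subset B_1$ in $\C^n$ such that the leading form of $\det Y'$ has no zero on $\overline{B_1}$. Put $w=zv$, with
$v\in B_1$ and $z$ a formal parameter. The entries of $Z(zv)$ and of $z^dY'(zv)^{-1}$ then belong to $\mathcal{O}(B_1)[[z]]$. Set
$b=(f(w)-w)'=O(z^2)$.

\vspace{0.1cm}

\noindent {\it Claim}. If $\gamma(s)$ is the formal solution of $\dot\gamma=Z(\gamma)\,b$ with $\gamma(0)=w$, then
\begin{equation}\label{formula}
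X(w)=Y(w)\int_0^1Y'(\gamma(s))^{-1}\,b\;ds .
\end{equation}

\noindent {\it Proof of the Claim}. Parameterize the formal leaf through $w$ by $\Lambda(\zeta)=\exp(\sum z\zeta_iZ_i)(w)$. The components of
$\Lambda/z$ lie in $\mathcal{O}(B_1)[[z,\zeta]]$, and $\Lambda(\zeta)'=w'+z\zeta$. The $Y_i$ induce a commuting frame on this leaf. Hence the dual
coframe $\omega=zY'(\Lambda(\zeta))^{-1}d\zeta$ is closed.

Let $\sigma(s)=\exp(sX)(w)$ and $\zeta(s)=(\sigma(s)-w)'/z=O(z)$. Since $X=ZX'$, uniqueness for formal differential equations gives
$\sigma(s)=\Lambda(\zeta(s))$. Write $X=Yh$ with $h\in K^r$. From $[X,X]=[X,Y_i]=0$ we get $X(h)=0$. The integral of $\omega$ along $\zeta(s)$,
$0\leq s\leq1$, is therefore $\int_0^1h(\sigma(s))\,ds=h(w)$. As $\omega$ is closed, we may integrate along the segment $s\zeta(1)$ instead.
Since $\Lambda(s\zeta(1))=\gamma(s)$, this gives~(\ref{formula}).\qed

\vspace{0.1cm}

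Now replace $Y$ by $Y^M$, with $M\geq2d$, in the definitions of $Z$ and $\gamma$ and in the right-hand side of~(\ref{formula}). Let
$0<|z|\leq\rho_M$ and $v\in B_1$. By~(\ref{truncation}), the minors of $Y^M(zv)$ are at most $C|z|^d$ in modulus, while
$|\det Y^M(zv)'|\geq c|z|^d$. So the new matrix $Z$ is uniformly bounded. Since $b=O(z^2)$, the point $\gamma(s)/z$ stays in $B_1$ when $v\in B$.

The new right-hand side is thus holomorphic for $0<|z|\leq\rho_M$ and $v\in B$, and it is bounded by $C|z|^{-d}$. Its Laurent series in $z$
agrees with $X(zv)$ up to degree $M-2d$. Taking $M=k+2d$, we find that the component of degree $k$ of $X$ is bounded on $B$ by
$C\rho_M^{-k-d}\leq C^kk^{k/m}$. Finally, a polynomial of degree $k$ which is bounded by~$1$ on $B$ is bounded by $C^k$ on the unit ball.
\end{proof}

\section{Examples of groups with locally discrete orbits}

\subsection{Dimension two}

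The first example shows that the group in Theorem~A need not be virtually nilpotent, or even virtually polycyclic. The second shows that
Theorem~C is sharp.

\vspace{0.1cm}

\noindent {\bf Example 1}: A Baumslag-Solitar group.

The maps $\varphi(x,y)=(2x,4y)$ and $g(x,y)=(x,y+x)$ satisfy $\varphi g\varphi^{-1}=g^2$ and generate $\Z[1/2]\rtimes\Z$. Consider the orbit of
$(x_0,y_0)$ in a bounded neighborhood $V$. If $x_0=0$, it is contained in $\{0\}\times2^{\Z}y_0$. Otherwise $x$ takes only values $2^jx_0$ with $j$ at
most some $j_0$. The function $y/x^2$ is preserved by $\varphi$ and is changed by $1/x$ under $g$. It therefore stays in a coset of
$(2^{j_0}x_0)^{-1}\Z$. In both cases the orbit is locally discrete.

\vspace{0.1cm}

\noindent {\bf Example 2}: A Heisenberg group with finite orbits.

The maps
$$
(x,y)\mapsto(x+a,\;y+2\bar ax+|a|^2+ib),\qquad a\in\Z[i],\ b\in\Z,
$$
form a nilpotent group of class~$2$. Its orbits in $\C^2$ are closed and discrete, and it preserves $|x|^2-\re y$. Through $x=u^{-2}$ and $y=vu^{-4}$ it
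lifts isomorphically to the subgroup of $\difftwo$ formed by the maps
$$
(u,v)\mapsto\left(\frac{u}{\sqrt{1+au^2}}\,,\;\frac{v+2\bar au^2+(|a|^2+ib)u^4}{(1+au^2)^2}\right).
$$
The axis $\{u=0\}$ is fixed pointwise. If $u\neq0$ and $|v|<1/2$, then $|y|<|x|^2/2<|x|^2-\re y$. So $x$ and $y$ are bounded along each of the remaining
orbits in a small neighborhood of the origin. These orbits are therefore finite.

\subsection{Solvable groups of rational matrices}

The construction below uses auxiliary coordinates to ensure that an orbit sees only a discrete subgroup of the unipotent radical.

\begin{prop}\label{realization}
Let $\Gamma\subset{\rm GL}\,(d,\Q)$ be finitely generated and virtually solvable. Then $\Gamma$ acts faithfully on some $(\C^n,0)$ by polynomial
automorphisms, with locally discrete orbits and with linear parts having algebraic eigenvalues. If $\Gamma$ consists of unipotent matrices, the action
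can be chosen tangent to the identity and with finite orbits.
\end{prop}

\begin{proof}
Choose a normal subgroup $\Gamma_0$ of finite index whose Zariski closure over $\C$ is connected and solvable. This closure has the form
$\mathbf{U}\rtimes\mathbf{T}$, with $\mathbf{U}$ unipotent and $\mathbf{T}$ a torus. We may assume that the image of $\Gamma_0$ in $\mathbf{T}$ is
torsion-free. This gives a surjection $\pi=(\pi_1,\ldots,\pi_k):\Gamma_0\to\Z^k$ with kernel $\Gamma_0\cap\mathbf{U}$.

Let $\mathbf{U}$ act on itself by left translations and let $\mathbf{T}$ act on it by conjugation. Use exponential coordinates on $\mathbf{U}$ given by an
eigenbasis for $\mathbf{T}$ adapted to the lower central series. Then $\gamma\in\Gamma_0$ acts by
$$
x_j\mapsto\chi_j(\gamma)x_j+P_{j,\gamma}(x_1,\ldots,x_{j-1}).
$$
Here the $P_{j,\gamma}$ are polynomials of bounded degree, and the $\chi_j$ are characters of $\Z^k$. The numbers $\chi_j(\gamma)$ are algebraic, being
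quotients of eigenvalues of $\gamma$.

Call a character of $\Z^k$ {\it elementary}\, if its image is generated by one algebraic number of modulus different from~$1$. Every character with
algebraic values is a product of elementary ones, as one sees by treating each factor $\Z$ separately. Choose a finite set $\{\psi_1,\ldots,\psi_l\}$ of
elementary characters which is closed under inversion, contains $2^{\pi_1},\ldots,2^{\pi_k}$, and generates a group containing all the $\chi_j$. Add an
invariant coordinate $a_0$ and coordinates $a_1,\ldots,a_l$ on which $\Gamma_0$ acts by $\psi_1,\ldots,\psi_l$. The product $t=a_0a_1\cdots a_l$ is invariant.

Pick monomials $\mu_j(a)$ on which $\Gamma_0$ acts by $\chi_j^{-1}$, and put $y_j=\mu_jx_j$. Then $\gamma$ acts by
$$
y_j\mapsto y_j+\chi_j(\gamma)^{-1}\mu_j\,P_{j,\gamma}(y_1/\mu_1,\ldots,y_{j-1}/\mu_{j-1}).
$$
Multiply $\mu_1,\mu_2,\ldots$ successively by high powers of $t$, so that the last term becomes a polynomial divisible by $t^2$. We obtain a faithful
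polynomial action of $\Gamma_0$ on the $(a,y)$-space. It fixes the origin, and its eigenvalues there are algebraic.

\vspace{0.1cm}

\noindent {\it Claim}. For every finite $S\subset\Gamma_0$ and every bounded $V$, no point $p$ is recurrent. If $t(p)\neq0$, the orbit of $p$ is finite.

\noindent {\it Proof of the Claim}. If $t(p)=0$, then $y$ is constant on the orbit, and each $a_i$ ranges in a set without non-isolated points.

Suppose that $t(p)\neq0$, and let $\gamma$ be the product of the elements used in a chain starting at $p$. Since the $a_i$ are bounded on $V$, the vector
$\pi(\gamma)$ lies in a finite set $F$ independent of the chain. Choose $\gamma_\nu\in\pi^{-1}(\nu)$ for $\nu\in F$, with $\gamma_0=\id$. Let $\Lambda$ be
generated by those elements $\gamma_{\nu'}^{-1}s\gamma_\nu$, with $s\in S\cup S^{-1}$, that lie in $\mathbf{U}$. Induction on the length of the chain shows that
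$\gamma\in\bigcup_{\nu\in F}\gamma_\nu\Lambda$. A finitely generated group of unipotent rational matrices is conjugate into ${\rm GL}\,(d,\Z)$. Hence $\Lambda$
is discrete in $\mathbf{U}$. It fixes $a$ and acts on $x$ by left translations, so $\Lambda p$ is closed and discrete. The orbit of $p$ in $V$ is thus finite.\qed

\vspace{0.1cm}

If $\Gamma$ is unipotent, we take $\Gamma_0=\Gamma$ and $k=l=0$. The action is then tangent to the identity and fixes $\{t=0\}$ pointwise, so we are done.

In general, consider the induced action of $\Gamma$ on a product of $q=[\Gamma:\Gamma_0]$ copies of the $(a,y)$-space. It is faithful and its eigenvalues are
algebraic. The subgroup $\Gamma_0$ acts on each factor as above, up to an automorphism of $\Gamma_0$. So $\Gamma_0$ still has no recurrent point, for any finite
subset and any bounded neighborhood.

Suppose that $p$ is recurrent for a finite subset of $\Gamma$ on a bounded $V$. There are chains from $p$ to points different from $p$ and arbitrarily close to
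it, whose products all lie in one coset of $\Gamma_0$. A chain starting at $p$ persists for nearby starting points. We may therefore compose $q$ of these
products, chosen one after another with much smaller displacements. This gives chains of the same kind whose products lie in $\Gamma_0$. Rewriting them
with coset representatives, as in the Claim, gives chains for a fixed finite subset of $\Gamma_0$ in a fixed larger bounded set. This is a contradiction.
\end{proof}

\section{Recurrence for abelian subgroups of $\diff{1}$}

Let $\widetilde K$ be the field of fractions of $\C[[w,\bar w]]$. For a formal vector field $X$, let $\bar X$ be the conjugate column, whose entries are
series in $\bar w$. This whole section is occupied by the proof of the following criterion.

\begin{prop}\label{recurrence}
Let $r\geq1$ and $N=2r+1$. Let $f_1,\ldots,f_N\in\diff{1}$ commute. Suppose that their generators $X_1,\ldots,X_N$ are linearly independent over $\Q$ and span a
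space of dimension $r$ over $K$. Assume one of the following conditions:
\begin{itemize}
\item[(a)] the $X_j$ are $1/m$-Gevrey for every $m$, and the vectors $(X_j,\bar X_j)\in\widetilde K^{2n}$ have rank $2r$;
\item[(b)] $r=1$, and the orders of $X_1,X_2,X_3$ are not all equal.
\end{itemize}
Then, for every $V$, the recurrent points of $\{f_1,\ldots,f_N\}$ have density~$1$ at the origin.
\end{prop}

We begin with some normalizations. Renumber the coordinates and the $X_j$ so that the upper left $r\times r$ minor $\Delta$ of $(X_1,\ldots,X_N)$ has the least
order $d$ among all $r\times r$ minors. Then
\begin{equation}\label{relations}
X_j=\sum_{i\leq r}h_{ij}X_i\quad(j>r),\qquad X_l(h_{ij})=0\quad(1\leq l\leq N),
\end{equation}
where each $h_{ij}$ is, up to sign, a minor divided by $\Delta$. The second relation expresses the commutation of the $X_l$. We can also arrange that
$$
\delta=\det\,(\im h_{ij})_{i\leq r<j\leq2r}\neq0\quad\text{in }\widetilde K .
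$$
In case~(a), it suffices to renumber the last $r+1$ fields so that the first $2r$ vectors $(X_j,\bar X_j)$ are independent. In case~(b), the field $X_1$ has the
least order, and we let $X_2$ have the greatest order, say $m+1$. Then $\ell=\ord X_2-\ord X_1$ satisfies $0<\ell<m$. In particular $h_{12}$ is not constant,
so $\delta\neq0$. Moreover, all three fields are then $1/m$-Gevrey, by Lemmas~\ref{gevrey} and~\ref{transfer}.

Fix a unit vector $v\in\C^n$ with the two properties below. Almost every $v$ has them.
\begin{itemize}
\item The leading forms of the series $\Delta$ and $|\Delta|^{2r}\delta$ do not vanish at $v$.
\item The elements $X_1(zv),\ldots,X_N(zv)$ of $\C[[z]]^n$ are independent over $\Q$.
\end{itemize}
From now on $p=zv$, with $z\in\C$ small. The entries of $h(zv)$ lie in $\C[[z]]$. The series $\delta(zv)\in\C[[z,\bar z]]$ has some order $e$, and its leading form
does not vanish on a closed sector $\Sigma$, with vertex removed, containing the positive real axis in its interior. In case~(b) this form is $\im(\alpha z^\ell)$ with
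$\alpha\notin\R$. In that case we choose $\Sigma$ with opening greater than $\pi/m$, which is possible since $\ell<m$. Set
$$
a=2e+d+2,\qquad L=7a .
$$
For $M\geq L$, define $\Delta^M$ and $h^M$ by the same formulas as $\Delta$ and $h$, using the minors of $(X_1^M,\ldots,X_N^M)$. The matrix $h^M(zv)$ is holomorphic
at $z=0$ and agrees with $h(zv)$ modulo $z^{M+1-d}$. In particular,
\begin{equation}\label{elliptic}
\left|\det\,(\im h^L_{ij}(p))_{i\leq r<j\leq2r}\right|\geq c|z|^e\quad\text{for small }z\in\Sigma .
\end{equation}

Next we suspend the action over the torus $\T^N=\R^N/\Z^N$. Let $\chi$ be a smooth function with compact support in $(-1,1)^N$ such that
$\sum_{k\in\Z^N}\chi(t-k)=1$. Let $E^M_t$ be the time-one map of $\sum t_jX_j^M$, write $f^k=f_1^{k_1}\circ\cdots\circ f_N^{k_N}$, and put
$$
\Psi_t(w)=\sum_{k\in\Z^N}\chi(t-k)\,E^L_{t-k}(f^k(w)).
$$
For $t$ in a bounded set, these maps are biholomorphisms on a fixed ball about the origin. We have $\Psi_0=\id$ and $\Psi_{t+k}=\Psi_t\circ f^k$, and $\Psi_t$ has the
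same $L$-jet as $\exp(\sum t_jX_j)$. Write $\partial_j=\partial/\partial t_j$. The vector fields $W_j(t,\cdot)=(\partial_j\Psi_t)\circ\Psi_t^{-1}$ are holomorphic in $w$,
and smooth and $\Z^N$-periodic in $t$. The difference $W_j-X_j^L$ and its derivatives in $t$ are $O(|w|^{L+1})$.

For a small map $\phi:\T^N\to\C^n$ and a constant matrix $T=(T_{ij})_{i\leq r<j\leq N}$, set
$$
D_j\phi=W_j(t,\phi)-\partial_j\phi,\qquad R_j(\phi,T)=D_j\phi-\sum_{i\leq r}T_{ij}D_i\phi\quad(j>r).
$$
We want to solve the system $R_j(\phi,T)=0$ with $\phi(0)=p$. A solution plays the role of a leaf through $p$ on which the $f_j$ act by translations.

Let $\mathcal{H}$ be the Hilbert space of pairs $\xi=(u,\tau)$, where $u$ belongs to the Sobolev space $H^{N+1}(\T^N,\C^n)$, $u(0)=0$, and $\tau$ is a matrix of the same
size as $T$. Note that $u$ is of class $C^1$. Define
$$
\F(z,\xi)=\big(R_j(p+u,\;h^L(p)+\tau)\big)_{j>r}\in H^N(\T^N,\C^n)^{r+1}.
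$$
Since $H^N(\T^N)$ is a Banach algebra, $\F$ is holomorphic on a full neighborhood of $(0,0)$ in $\C\times\mathcal{H}$. We shrink this neighborhood so that $\F$ and its
first and second derivatives are bounded.

\begin{lemma}\label{linear}
For small $z\in\Sigma$, the operator $\partial_\xi\F(z,0)$ has a left inverse of norm at most $|z|^{-a}$. In case~{\rm (b)} it can be chosen holomorphic in $z$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix whose columns are $X_1^L(p),\ldots,X_r^L(p)$ and the last $n-r$ vectors of the standard basis. Its determinant is $\Delta^L(p)$, so
$\|A^{-1}\|\leq C|z|^{-d}$. Write $u=A(x,y)$, where $x$ and $y$ take values in $\C^r$ and $\C^{n-r}$. For $j>r$, let $\tau_j=(\tau_{ij})_{i\leq r}$ and
$$
\nabla_j=\partial_j-\sum_{i\leq r}h^L_{ij}(p)\,\partial_i,\qquad B_jy=\big(dh^L_{ij}(p)\cdot(0,y)\big)_{i\leq r}.
$$
On a cone around $\C v$, the matrix $h^L$ is bounded, and the truncations satisfy~(\ref{relations}) up to errors $O(|w|^{L+1-d})$. Hence $\|B_j\|\leq C/|z|$.
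Differentiating the first relation in~(\ref{relations}) and using the second, we obtain
\begin{equation}\label{model}
\partial_\xi\F(z,0)\,\xi=-\big(A(\nabla_jx-B_jy+\tau_j,\;\nabla_jy)\big)_{j>r}+O(|z|^{L-2d})\|\xi\| .
\end{equation}

On the Fourier mode $k\in\Z^N$, the operator $\nabla_j$ is multiplication by $2\pi\sqrt{-1}\,\sigma_j(k)$, where $\sigma_j(k)=k_j-\sum_ih^L_{ij}(p)k_i$. Taking imaginary
parts and using~(\ref{elliptic}), we bound $k_1,\ldots,k_r$ by $C|z|^{-e}\max_j|\sigma_j(k)|$. The same bound for the other $k_j$ follows. Thus
\begin{equation}\label{symbol}
\max_j|\sigma_j(k)|\geq c|z|^e|k| .
\end{equation}
Consequently, for a function $\varphi$ with $\varphi(0)=0$ and for constants $b_j$,
$$
\|\varphi\|_{H^{N+1}}+\sum_j|b_j|\leq C|z|^{-e}\sum_j\|\nabla_j\varphi+b_j\|_{H^N}.
$$
Apply this first to $y$ and then to $(x,\tau)$. It shows that the main term of~(\ref{model}) has norm at least $c|z|^{2e+d+1}\|\xi\|$. As the spaces are Hilbert spaces,
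this term has a left inverse $P_0$ of norm at most $C|z|^{1-a}$. Since $L-2d\geq5a$, the operator $(P_0\,\partial_\xi\F(z,0))^{-1}P_0$ is the required left inverse.

In case~(b), the bound~(\ref{symbol}) holds for an index $j(k)$ independent of $z$. Indeed, take $j(k)=3$ if $|k_3|\geq C_1(|k_1|+|k_2|)$, with $C_1$ large, and $j(k)=2$
otherwise. From the functions $\nabla_j\varphi+b_j$ we recover the $b_j$ as mean values, the mode $k\neq0$ of $\varphi$ through division by $\sigma_{j(k)}(k)$, and the
mean of $\varphi$ from $\varphi(0)=0$. Doing this for $y$ and then for $(x,\tau)$ gives an operator $P_0$ which is holomorphic in $z$ and satisfies the same bound.
\end{proof}

The formal flows provide very accurate approximate solutions.

\begin{lemma}\label{approximate}
Suppose that the $X_j$ are $1/m$-Gevrey. For $M\geq L$ and $0<|z|\leq\rho_M$ there is $\xi_M(z)\in\mathcal{H}$, with matrix component $h^M(p)-h^L(p)$, such that
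$$
\|\xi_M(z)\|\leq|z|^{5a},\qquad\|\F(z,\xi_M(z))\|\leq C|z|^{-d}\,(|z|/\rho_M)^M .
$$
Moreover $\xi_L=0$.
\end{lemma}

\begin{proof}
Put
$$
\phi^M(t,w)=\sum_{k\in\Z^N}\chi(t-k)\,E^L_{t-k}(E^M_{k-t}(w)).
$$
This map is periodic in $t$, and $\phi^M(0,w)=w$. By~(\ref{truncation}), we have $|E^L_t(E^M_{-t}(w))-w|\leq C|w|^{L+1}$ for $|w|\leq\rho_M$ and for complex $t$ with
$|t_j|\leq2$. Hence $\phi^M(\cdot,w)-w$ has norm at most $C|w|^{L+1}$ in $H^{N+1}$. Also by~(\ref{truncation}), we have $|\Delta^M(p)|\geq c|z|^d$ and
$|h^M(p)-h^L(p)|\leq C|z|^{L+1-d}$. So the first estimate holds for
$$
\xi_M(z)=\big(\phi^M(\cdot,p)-p,\;h^M(p)-h^L(p)\big).
$$

The map $\phi^M$ has the same $M$-jet in $w$ as the formal map $\hat\phi=\Psi_t\circ\exp(-\sum t_jX_j)$. Since the $X_j$ commute, $D_j\hat\phi=\partial_w\hat\phi\cdot X_j$.
Thus $R_j(\hat\phi,h)=0$ by~(\ref{relations}). It follows that
$$
w\mapsto\Delta^M(w)\,R_j\big(\phi^M(\cdot,w),h^M(w)\big)
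$$
has vanishing $M$-jet at the origin. This map is holomorphic with values in $H^N$, and it is bounded for $|w|\leq\rho_M$ uniformly in $M$. The Schwarz lemma gives the second estimate.
\end{proof}

We now pass from approximate solutions to exact ones.

\begin{lemma}\label{exact}
On a small open sector around the positive real axis there is a holomorphic map $\xi(z)$ with $\F(z,\xi(z))=0$ and $\|\xi(z)\|\leq|z|^{3a}$. For each fixed $M\geq L$, it
satisfies $\xi(z)-\xi_M(z)=O(|z|^{M-d-a})$.
\end{lemma}

\begin{proof}
Define
$$
\varepsilon(z)=\inf\{\,\|\F(z,\xi)\|\;;\;\|\xi\|\leq|z|^{2a}\}.
$$
Apply Lemma~\ref{approximate} with the largest $M$ such that $\rho_M\geq2|z|$. If the $X_j$ are $1/m$-Gevrey, this gives
\begin{equation}\label{flat}
\varepsilon(z)\leq\exp(-c_m|z|^{-m})\quad\text{for small }z .
\end{equation}
Taking $M=L$ instead gives $\|\F(z,0)\|\leq C|z|^{5a}$.

Call an operator $P$ {\it admissible at $z$}\, if $\|P\|\leq2|z|^{-a}$ and $\|P\,\partial_\xi\F(z,0)-\id\|\leq1/4$. For such $P$ and small $z$, the map $\xi\mapsto\xi-P\F(z,\xi)$ is a
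$1/2$-contraction of the ball $\|\xi\|\leq|z|^{2a}$ into itself. Its fixed point $\xi^P(z)$ satisfies
\begin{equation}\label{distance}
\|\xi^P(z)-\xi\|\leq4|z|^{-a}\|\F(z,\xi)\|
\end{equation}
for every $\xi$ in this ball. The obstruction $\kappa(z)=\F(z,\xi^P(z))$ therefore satisfies
\begin{equation}\label{comparable}
\varepsilon(z)\leq\|\kappa(z)\|\leq C|z|^{-a}\varepsilon(z).
\end{equation}
Both $\xi^P$ and $\kappa$ are holomorphic in $z$ if $P$ is. Note also that the left inverse given by Lemma~\ref{linear} at a small $z_0\in\Sigma$ is admissible on a
neighborhood of the disc $\Omega(z_0)=\{|z-z_0|\leq|z_0|^{2a}\}$.

\vspace{0.1cm}

\noindent {\it Claim}. The function $\varepsilon$ vanishes on a small sector around the positive real axis.

\noindent {\it Proof of the Claim}. In case~(b), use the holomorphic left inverse. Then $\kappa$ is holomorphic and $O(\exp(-c|z|^{-m}))$ near the vertex of a sector of opening
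greater than $\pi/m$. By Watson's lemma such a function is zero; see \cite{Ba}.

In case~(a), the estimate~(\ref{flat}) holds for every $m$, but $\kappa$ is only defined locally. We compensate for this with a subharmonic weight. Choose an integer $\nu\geq2$
such that $\Sigma$ contains $\{|\arg z|\leq\pi/\nu\}$. For small $\rho>0$, put
$$
\Sigma_1=\{|\arg z|\leq\pi/\nu,\ 0<|z|\leq2\rho\},\qquad\Sigma_2=\{z\in\Sigma_1\;;\;\re z^{-\nu}\geq\rho^{-\nu}\}.
$$
Then $\Omega(z_0)\subset\Sigma_1$ for every $z_0\in\Sigma_2$. Set $q(z)=z^{-2a}$ and, for $\lambda\geq0$,
$$
\Phi_\lambda(z)=\varepsilon(z)\exp\big(|q(z)|^2+\lambda(\re z^{-\nu}-\rho^{-\nu})\big).
$$
By~(\ref{flat}) with $m>\max(4a,\nu)$, each $\Phi_\lambda$ is bounded on $\Sigma_1$.

Fix $z_0\in\Sigma_2$, and define $\kappa$ on $\Omega(z_0)$ by means of the left inverse at $z_0$. We have $|q|^2=\re Q+|q-q(z_0)|^2$, where
$Q=2\overline{q(z_0)}\,q-|q(z_0)|^2$ is holomorphic. On the boundary of $\Omega(z_0)$ we have $|q-q(z_0)|\geq|z_0|^{-1}$. Apply the maximum principle to
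$\kappa\exp(Q+\lambda(z^{-\nu}-\rho^{-\nu}))$ and use~(\ref{comparable}). This yields
$$
\Phi_\lambda(z_0)\leq C|z_0|^{-a}\exp(-|z_0|^{-2})\,\sup_{\Sigma_1}\Phi_\lambda\leq\frac12\sup_{\Sigma_1}\Phi_\lambda,
$$
provided that $\rho$ is small. The choice of $\rho$ does not depend on $\lambda$. Hence
$$
\sup_{\Sigma_1}\Phi_\lambda=\sup_{\Sigma_1\setminus\Sigma_2}\Phi_\lambda\leq\sup_{\Sigma_1}\Phi_0 .
$$
Letting $\lambda\to\infty$, we conclude that $\varepsilon=0$ wherever $\re z^{-\nu}>\rho^{-\nu}$ in $\Sigma_1$.\qed

\vspace{0.1cm}

On this sector $\F(z,\cdot)$ has a zero $\xi(z)$ in the ball $\|\xi\|\leq|z|^{2a}$, by~(\ref{comparable}). The zero is unique by~(\ref{distance}). It is holomorphic in $z$, since it is
locally equal to $\xi^P(z)$ for a constant $P$. The two estimates follow from~(\ref{distance}) with $\xi=0$ and $\xi=\xi_M(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recurrence}]
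Lemma~\ref{exact} provides a solution $(\phi,T(z))$ of the system $R_j=0$ with $\phi(0)=p$. Let $\Pi(z):\R^N\to\C^r$ be the linear map with matrix $(I_r\,|\,T(z))$. The system says that
\begin{equation}\label{period}
\sum_{j\leq N}\eta_jD_j\phi=\sum_{i\leq r}(\Pi(z)\eta)_i\,D_i\phi\qquad\text{for all }\eta\in\R^N .
\end{equation}
We have $T(z)-h^L(p)=O(|z|^{3a})$. By~(\ref{elliptic}), the restriction of $\Pi(z)$ to $\R^{2r}\times\{0\}$ is therefore an isomorphism for small $z$. So the kernel of $\Pi(z)$ is
spanned by a unique vector $\eta(z)$ with last coordinate~$1$.

\vspace{0.1cm}

\noindent {\it Claim 1}. The vector $\eta(z)$ is rational for at most countably many $z$.

\noindent {\it Proof of Claim 1}. Otherwise a fixed non-zero $\eta\in\Q^N$ satisfies $\Pi(z)\eta=0$ for uncountably many $z$, and hence for all $z$ in the sector. By the last
assertion of Lemma~\ref{exact}, the series $h(zv)$ is the asymptotic expansion of $T(z)$. Thus $(I_r\,|\,h(zv))\,\eta=0$. By~(\ref{relations}) this gives $\sum\eta_jX_j(zv)=0$,
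contrary to the choice of $v$.\qed

\vspace{0.1cm}

\noindent {\it Claim 2}. If $z$ is small and $\eta=\eta(z)$ is not rational, then $p$ is recurrent.

\noindent {\it Proof of Claim 2}. By~(\ref{period}), the curve $s\mapsto\phi(s\eta)$, $s\in\R$, solves the equation $\dot w=\sum\eta_jW_j(s\eta,w)$. So does every curve
$s\mapsto\Psi_{s\eta-k}(w_0)$ with $k\in\Z^N$. Hence the point
$$
p_k=\Psi_{s\eta-k}^{-1}(\phi(s\eta))
$$
does not depend on $s$ in the interval $I_k=\{s\;;\;s\eta-k\in[-1,1]^N\}$, whenever this interval is non-empty. We have $p_0=p$ and $|p_k|\leq C|z|$. If $I_k$ meets $I_{k'}$, then
$k'-k\in[-2,2]^N$ and $p_{k'}=f^{k'-k}(p_k)$. Since the intervals $I_k$ form a locally finite cover of $\R$, all the $p_k$ belong to the orbit of $p$ in $V$ when $z$ is small.

By Dirichlet's theorem, there are positive integers $s_l$ and vectors $k_l\in\Z^N$ such that $t_l=s_l\eta-k_l$ lies in $\R^{2r}\times\{0\}$ and tends to~$0$. We have $t_l\neq0$
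because $\eta$ is not rational. Moreover $p_{k_l}=g(t_l)$, where $g(t)=\Psi_t^{-1}(\phi(t))$. The map $g$ is of class $C^1$, with $g(0)=p$ and $\partial_jg(0)=-D_j\phi(0)$.

The vectors $D_i\phi(0)=X_i^L(p)+O(|z|^{3a})$, for $i\leq r$, are independent over $\C$, since $|\Delta^L(p)|\geq c|z|^d$. By~(\ref{period}), the differential $dg(0)$ is then
one-to-one on $\R^{2r}\times\{0\}$. Therefore $g(t_l)\to p$, and $g(t_l)\neq p$ for large $l$.\qed

\vspace{0.1cm}

Thus, for almost every unit vector $v$, the point $zv$ is recurrent for all small $z>0$ outside a countable set. Polar coordinates and dominated convergence now show that the
recurrent points have density~$1$ at the origin.
\end{proof}

\section{Proofs of Theorems~A, B and~C}

\begin{proof}[Proof of Theorem~A and of its Complement]
Suppose that no jet map is one-to-one on $G$, so that $G\cap\diff{m}$ is non-trivial for every $m$. We must find a finite subset of $G$ whose recurrent points have density~$1$
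at the origin. By Theorem~\ref{ribon}, we may assume that $G\cap\diff{1}$ is solvable.

Let $H$ be the last term of the derived series of $G\cap\diff{1}$ such that $H_m=H\cap\diff{m}$ is non-trivial for every $m$. For large $m$, the group $[H,H]\cap\diff{m}$ is trivial,
and hence $H_m$ is abelian. The $K$-spans of the sets $\log H_m$ form a decreasing sequence of non-zero subspaces of $K^n$. So there are $m_0$ and a subspace $\mathcal{D}$ of dimension
$r\geq1$ such that $H_{m_0}$ is abelian and $\log H_m$ spans $\mathcal{D}$ for all $m\geq m_0$. Choose a basis of $\mathcal{D}$ in $\log H_m$ and apply Lemmas~\ref{gevrey}
and~\ref{transfer}. It follows that each element of $\log H_{m_0}$ is $1/m$-Gevrey for every $m$.

\vspace{0.1cm}

\noindent {\it Claim}. The vectors $(X,\bar X)$, with $X\in\log H_{m_0}$, have rank $2r$ over $\widetilde K$.

\noindent {\it Proof of the Claim}. These vectors lie in the $\widetilde K$-span of $\mathcal{D}\times\overline{\mathcal{D}}$, which has dimension $2r$. It suffices to show that a linear
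form $(\alpha,\beta)$ annihilating them annihilates this span. We may assume that its coefficients lie in $\C[[w,\bar w]]$. Write $\alpha=\sum_\nu\alpha_\nu(w)\bar w^\nu$. Let
$X\in\log H_m$, with $m\geq\max(m_0,|\nu|)$. As $\bar X$ has order greater than $|\nu|$, the coefficient of $\bar w^\nu$ in $\alpha X+\beta\bar X=0$ is $\alpha_\nu X$. Since these fields
$X$ span $\mathcal{D}$, each $\alpha_\nu$ annihilates $\mathcal{D}$, and so does $\alpha$. In the same way $\beta$ annihilates $\overline{\mathcal{D}}$.\qed

\vspace{0.1cm}

Choose $X_1,\ldots,X_{2r}\in\log H_{m_0}$ realizing this rank. They are independent over $\Q$. The non-zero elements of their $\C$-span have bounded orders, because this span is
finite-dimensional. So there is $X_{2r+1}\in\log H_{m_0}$ outside it. Case~(a) of Proposition~\ref{recurrence} now gives the desired finite subset.

Consequently, if $G$ has locally discrete orbits, it acts faithfully on $\mathfrak{m}/\mathfrak{m}^{k+1}$ for some $k$, where $\mathfrak{m}$ is the maximal ideal of $\C[[w]]$. By
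Theorem~\ref{ribon}, the group $G$ has no non-abelian free subgroup. A subgroup of ${\rm GL}\,(d,\C)$ with this property is virtually solvable \cite{Ti}. By the Lie-Kolchin theorem, a
finite index subgroup $G_0$ of $G$ is triangular in a suitable basis, and so its derived group is nilpotent.

The eigenvalues of $g\in G$ on $\mathfrak{m}/\mathfrak{m}^{k+1}$ are monomials in those of the linear part of $g^{-1}$. If all linear parts are unipotent, then $G$ is a group of unipotent
matrices, which is nilpotent by Kolchin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~B]
A finitely generated torsion-free nilpotent group embeds in a group of unipotent integer matrices; see \cite{Se}. So the conditions in both parts are sufficient, by
Proposition~\ref{realization}. The condition in part~(1) is necessary by Theorem~A, since $\diff{1}$ is torsion-free.

Let $G$ be a group of germs as in part~(2), and let $G_0$ be the triangular subgroup found above, with matrices of size $d$. It has a finite symmetric generating set $S$, and the diagonal
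entries of its elements lie in one number field. Let $\mathcal{A}$ be the $\Q$-algebra spanned by $G_0$, and let $J$ be the ideal of its elements with zero diagonal. Then $J^d=0$, and
$\mathcal{A}=B+J$ for some finite-dimensional $\Q$-subspace $B$ containing the identity.

Choose a finite-dimensional subspace $J_1\subset J$ with $SB\subset B+J_1$. The space $B+\mathcal{A}J_1$ contains the identity and is stable under left multiplication by $S$, so it equals
$\mathcal{A}$. Iterating, we get $\mathcal{A}=B+BJ_1+\cdots+BJ_1^{d-1}$. Thus $\mathcal{A}$ is finite-dimensional over $\Q$. Left multiplication on $\mathcal{A}$ is a faithful representation
of $G_0$ over $\Q$, and the induced representation of $G$ is faithful as well. Finally, $G$ is virtually solvable by Theorem~A.
\end{proof}

\begin{proof}[Proof of Theorem~C and of its Complement]
Sharpness is shown by Example~2. Let $G\subset\difftwo$ be a group which is not nilpotent of class at most~$2$. We may assume that $G$ is finitely generated. By what has been proved, we may
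also assume that some jet map is one-to-one on $G$. Then $G$ is nilpotent, of class $s\geq3$. By Malcev's correspondence \cite{Se}, the $\Q$-span $\mathfrak{n}$ of $\log G$ is a nilpotent Lie
algebra of class $s$, and each of its elements has a positive integer multiple in $\log G$.

Choose $Z$ in the term of index $s-1$ of the lower central series of $\mathfrak{n}$ such that $[\mathfrak{n},Z]$ contains some $Y\neq0$. Then $Z\in[\mathfrak{n},\mathfrak{n}]$ and $Y$ is central.
Also $\ord Y>\ord Z$, because all elements of $\mathfrak{n}$ have order at least~$2$. The subspace $I=\mathfrak{n}\cap KY$ is an ideal. Its elements $hY$ satisfy $Y(h)=0$, so $I$ is abelian.
In particular $I\neq\mathfrak{n}$.

\vspace{0.1cm}

\noindent {\it Claim}. We have $Z\in I$ and $\dim_\Q I\geq3$.

\noindent {\it Proof of the Claim}. Take $X_0\in\mathfrak{n}\setminus I$ whose class is central in $\mathfrak{n}/I$. Then $X_0,Y$ is a basis of $K^2$. Write $X\in\mathfrak{n}$ as
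$\alpha X_0+\beta Y$. From $[Y,X]=0$ we get $Y(\alpha)=Y(\beta)=0$. From $[X_0,X]\in I$ we get $X_0(\alpha)=0$. So $\alpha=\alpha(X)$ is a constant. The map $\alpha:\mathfrak{n}\to\C$ is
$\Q$-linear, has kernel $I$, and vanishes on brackets. Hence $Z\in I$, and $[X,Z]=\alpha(X)[X_0,Z]$ for all $X\in\mathfrak{n}$.

If $\dim_\Q\alpha(\mathfrak{n})\geq2$, then $[\mathfrak{n},Z]$ is a subspace of $I$ of dimension at least~$2$ which does not contain $Z$. Otherwise $I$ has codimension~$1$ in $\mathfrak{n}$,
and $\dim_\Q\mathfrak{n}\geq s+1\geq4$. The claim follows in both cases.\qed

\vspace{0.1cm}

Complete $Y,Z$ to three elements of $I$ which are independent over $\Q$. After multiplication by positive integers, they are the generators of three commuting elements of $G$. They span the
line $KY$, and their orders are not all equal. Case~(b) of Proposition~\ref{recurrence} shows that the recurrent points have density~$1$ at the origin. In particular, $G$ does not have locally
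discrete orbits.
\end{proof}

\end{document}
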